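\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Geometry and Conservation Laws for General Parabolic Equations]{Monge-Amp\`ere Geometry and Conservation Laws for General Second-Order Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
McMillan used local invariants to characterize the parabolic equations in $n+1$ variables that are Monge-Amp\`ere equations of a special kind, called quasi-parabolic. We treat all parabolic Monge-Amp\`ere equations. They carry one further invariant, whose possible values we determine. It can be non-zero if and only if $n=s+k$ with $2\le k\le\rho(s)$, where $\rho$ is the Hurwitz-Radon function. Thus McMillan's criterion detects every parabolic Monge-Amp\`ere equation when $n=2,3,5,9,17,33,\ldots$, and misses some in every even dimension $n\geq4$.

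We also remove the evolutionary hypothesis from the known theorems on conservation laws. If the subprincipal symbol of a parabolic equation is generically non-zero, then the characteristic of each conservation law has order at most two, and the equation is of Monge-Amp\`ere type wherever the characteristic is non-zero. Both conclusions can fail when the subprincipal symbol vanishes.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Geometry}
The subject of this paper is the contact geometry of a single equation
\[ F(x^a,u,u_a,u_{ab})=0,\qquad a,b=0,\ldots,n, \]
whose symbol is semi-definite with one-dimensional kernel. Such equations are called \emph{parabolic}. They include the \emph{evolutionary} parabolic equations $u_0=f(x^a,u,u_i,u_{ij})$, $1\le i,j\le n$, but in general no change of variables brings them to that form. We ask which parabolic equations are of Monge-Amp\`ere type and which have conservation laws. All statements are local, all data are smooth, and $n\ge2$.

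Our main tool is the way in which the kernel of the symbol moves as the second derivatives of $u$ vary. We organize this information with harmonic polynomials in $n$ variables. For Monge-Amp\`ere equations it leads to a quadratic map from $\RP^n$ to the $n$-sphere, which we study topologically.

The invariants of parabolic equations were worked out by Bryant \& Griffiths \cite{BG} for $n=1$, by Clelland \cite{Clelland} for $n=2$, and by McMillan \cite{McI} for all $n$. McMillan's Theorem 4.3 says that a parabolic equation is a \emph{quasi-parabolic} Monge-Amp\`ere equation exactly when its primary Monge-Amp\`ere invariants and one component of its secondary invariants vanish. Quasi-parabolic means that, in a suitable frame, only minors of the spatial Hessian $(u_{ij})$ occur. This leaves the following open.

\begin{question}\label{que:main}
Is every parabolic Monge-Amp\`ere equation quasi-parabolic? If not, what distinguishes the others, and in which dimensions do they exist?
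\end{question}

In Section \ref{sec:parabolic} we fix notation and write down a parabolic Monge-Amp\`ere equation in five variables that will turn out not to be quasi-parabolic. In Section \ref{sec:invariants} we express the invariants through the second derivatives of $F$.

Section \ref{sec:MA} answers Question \ref{que:main}. Theorem \ref{thm:test} shows that only the totally symmetric parts of the invariants obstruct the Monge-Amp\`ere property. This test is not new in substance. It is the complete exceptionality condition of Boillat \cite{Boillat} (see also \cite{GMM}), established in all dimensions by Ferapontov, Kruglikov and Novikov \cite{FKN} in their study of non-degenerate equations. We include a short proof for parabolic symbols.

The test leaves one component $v$ of the primary invariants free. Theorem \ref{thm:values} determines the values that $v$ takes on Monge-Amp\`ere equations, and shows that its vanishing at a single point makes the equation quasi-parabolic along the fiber through that point. Our main geometric result, Theorem \ref{thm:dimensions}, states that parabolic Monge-Amp\`ere equations that are not quasi-parabolic exist if and only if
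\begin{equation}\label{eq:HR}
n=s+k\quad\text{for some integers $s\geq1$ and $2\le k\le\rho(s)$.}
\end{equation}
Here $\rho$ is the Hurwitz-Radon function: $\rho(s)=8a+2^b$ when $s$ is an odd multiple of $2^{4a+b}$, $0\le b\le3$. Below $273$, the dimensions in which \eqref{eq:HR} fails are $2,3,5,9$ and the $n\equiv1\pmod{16}$.

The algebraic conditions on $v$ were met by Timorin in a different problem, that of maps taking lines to circles \cite{TimQ,TimC,TimS}. The passage from $v$ to a quadratic map of spheres, and the use of Clifford modules to produce examples, are taken from his work. The normed bilinear maps attached to the fibers of such a map are due to Lam \cite{Lam} and Yiu \cite{Yiu}. To our knowledge, the list of dimensions is new in that problem as well (Remark \ref{rmk:circles}).

\subsection{Conservation Laws}
In \cite{McII}, McMillan proved that the conservation laws of an evolutionary parabolic equation depend on at most second derivatives, and that a non-trivial one forces the equation to be Monge-Amp\`ere. The cases $n=1$ and $n=2$ are in \cite{BG} and \cite{Clelland}. For $n\geq2$ these proofs use the evolutionary form.

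We replace that hypothesis by a much weaker one. Call a parabolic equation \emph{non-Goursat} if its subprincipal symbol, evaluated on the kernel of the symbol, is non-zero on a dense set of $3$-jets. Evolutionary equations are non-Goursat. So is every equation for which the symmetric part of the primary invariants is non-zero on a dense set.

\begin{theorem}\label{thm:intro}
The characteristic $Q$ of any conservation law of a non-Goursat parabolic equation depends on at most second derivatives. Where $Q\neq0$, the equation is of Monge-Amp\`ere type, and once it is written in Monge-Amp\`ere form, $Q$ depends only on $(x^a,u,u_a)$.
\end{theorem}

The proof, in Section \ref{sec:laws}, applies to every solution of the adjoint linearized equation. Example \ref{ex:sharp} shows that the non-Goursat hypothesis cannot be dropped for any $n$. Outside the evolutionary class, the new equations of Section \ref{sec:MA} do occur.

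\begin{corollary}\label{cor:intro}
There is a non-Goursat parabolic equation in $n+1$ variables that has a conservation law with nowhere vanishing characteristic and is not quasi-parabolic if and only if $n$ satisfies \eqref{eq:HR}.
\end{corollary}

\section{Parabolic Equations}\label{sec:parabolic}

\subsection{Definition and Examples}
Indices $a,b$ run from $0$ to $n$, indices $i,j$ run from $1$ to $n$, and repeated indices are summed. We use coordinates $y=(x^a,u,p_a)$ on $J^1(\R^{n+1},\R)$ and $(y,P)$ on $J^2(\R^{n+1},\R)$, where $P=(p_{ab})$ is symmetric.

Write a covector as $\xi=\xi_0e_0+\xi'$ with $\xi'\in\R^n$, and let $\xi\eta$ be the symmetric matrix $\frac12(\xi_a\eta_b+\xi_b\eta_a)$. For a symmetric matrix $A$, let $\partial_A$ be differentiation with respect to $P$ in the direction $A$. A quadratic form $q(\xi)$ determines a linear function $q[A]$ by $q[\xi^2]=q(\xi)$. Given $F$ on $J^2$, put
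\[ \sigma(\xi,\eta)=\partial_{\xi\eta}F,\qquad \sigma(\xi)=\sigma(\xi,\xi),\qquad h(A,B)=\partial_A\partial_BF . \]

\begin{definition}
The equation $M=\{F=0\}$ is \emph{parabolic} if, after changing the sign of $F$ if necessary, its symbol $\sigma$ is positive semi-definite of rank $n$ at every point of $M$.

A \emph{Monge-Amp\`ere polynomial} is a linear combination of the minors of $P$ of all sizes, including $1$, with coefficients smooth in $y$. The equation $M$ is \emph{Monge-Amp\`ere} if $F$ can locally be chosen to be such a polynomial.
\end{definition}

Every parabolic system in the sense of \cite{McI} is locally of this form. We write $M_y$ for the fiber of $M$ over $y\in J^1$, and $\kappa$ for a smooth covector field on $M$ spanning the kernel of $\sigma$.

\begin{example}\label{ex:five}
Let $n=4$ and consider
\[ (u_{00}+u_{11})\,u_{ii}=(u_{01}-u_{12})^2+(u_{02}+u_{11})^2+(u_{03}-u_{14})^2+(u_{04}+u_{13})^2 \]
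near $P=e_0^2$. Regard $\xi'$ as $(\xi_1+\sqrt{-1}\,\xi_2,\ \xi_3+\sqrt{-1}\,\xi_4)\in\C^2$ and put $t=\xi_0+\sqrt{-1}\,\xi_1$. For $P=\xi^2$ the equation reads $|t|^2|\xi'|^2=|t\xi'|^2$. A quadratic form in $P$ that vanishes on all squares is a combination of $2\times2$ minors, so the equation is Monge-Amp\`ere. Let $c_0=u_{00}+u_{11}$, and let $c'\in\C^2$ be formed from the four brackets on the right. On $M$ the symbol is $c_0|\xi'-\bar tc'/c_0|^2$, so the equation is parabolic.
\end{example}

\subsection{Adapted Coordinates}
Near a given point $z\in M$, a linear change of the $x^a$ makes $\sigma(\xi)=|\xi'|^2$ and $\kappa=e_0$ at $z$. We call such coordinates \emph{adapted} at $z$. The tangent space to the fiber $M_y$ at $z$ is then
\[ T=\{A: A_{ii}=0\}. \]

The dot product and $|\xi'|^2=\xi'\cdot\xi'$ are extended to complex vectors bilinearly, and $\xi\in\C^{n+1}$ is \emph{null} if $|\xi'|^2=0$. Since $n\ge2$, the polynomial $\sigma$ is square-free. So a polynomial vanishes on null vectors exactly when it is divisible by $\sigma$. Dually, the squares of null vectors span $T\otimes\C$.

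Each homogeneous polynomial $g$ of degree $k$ has a unique expansion
\begin{equation}\label{eq:harmonic}
g\equiv\sum_{m=0}^k\xi_0^{k-m}g_m(\xi')\pmod\sigma
\end{equation}
with $g_m$ harmonic and homogeneous of degree $m$. We give the harmonic polynomials an $O(n)$-invariant inner product $(\cdot,\cdot)$, with norm $\|\cdot\|$.

\section{The Monge-Amp\`ere Invariants}\label{sec:invariants}

\subsection{Primary Invariants}
Work in coordinates adapted at $z$. Differentiating $\sigma(\kappa,\cdot)=0$ in a direction $A\in T$ gives
\begin{equation}\label{eq:V}
h(A,e_0^2)=0,\qquad \partial_A\kappa_i=-V(A)_i,\quad\text{where }V(A)_i=h(A,e_0e_i).
\end{equation}
In particular $V(e_0^2)=0$. So for null $\xi$,
\[ V(\xi^2)=\xi_0V_2(\xi')+V_3(\xi'),\qquad V_2(\xi')_i=2h(e_0\xi',e_0e_i),\quad V_3(\xi')_i=h(\xi'^2,e_0e_i). \]
Here $V_2$ is a symmetric linear map and $V_3$ is a quadratic map of $\R^n$. We also write $v=V_3$.

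The fiber of $J^2$ over $y$ is an affine chart in the Lagrangian Grassmannian of the contact hyperplane at $y$. Changes of symplectic frame in this hyperplane preserve parabolicity. They also preserve Monge-Amp\`ere polynomials up to a factor, because the minors are the Pl\"ucker coordinates.

Translate $z$ to $P=0$. Any other chart centered at $z$ is obtained from a linear change of coordinates, a scaling, and a substitution $P=\tilde P(I+S\tilde P)^{-1}$ with $S$ symmetric. This substitution replaces $h(A,B)$ on $T$ by $h(A,B)-\sigma[ASB+BSA]$. Hence it replaces
\begin{equation}\label{eq:law}
V(A)\quad\text{by}\quad V(A)-(ASe_0)'.
\end{equation}

Call $V$ \emph{trivial} if $V(A)=(Ab)'$ on $T$ for some $b\in\R^{n+1}$. Equivalently, $\partial_A\kappa\equiv-Ab$ modulo $\kappa$, a condition preserved by linear changes. By \eqref{eq:law}, triviality does not depend on the chart, and it holds exactly when $V=0$ in some chart.

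\begin{definition}
A homogeneous quadratic map $v\colon\R^n\to\R^n$ is \emph{trivial} if $v(\xi)=(b\cdot\xi)\xi+|\xi|^2c$ for some $b,c\in\R^n$. It is \emph{isotropic} if both $\xi\cdot v(\xi)$ and $v(\xi)\cdot v(\xi)$ are divisible by $|\xi|^2$.
\end{definition}

Adding a trivial map preserves isotropy. Evaluating on squares of null vectors shows that $V$ is trivial if and only if $V_2$ is a scalar and $v$ is trivial.

\begin{remark}
In \cite[Section 3]{McI} the primary invariants are read off from $d\omega^0\equiv\xi_i^0\wedge\omega^i$, where one may take $\omega^0=\kappa_a\,dx^a$. By \eqref{eq:V}, they are, up to sign, $V_2$ modulo scalars and $v$ modulo trivial maps. They vanish exactly when $V$ is trivial.
\end{remark}

\subsection{The Symmetric Invariants}
Define the quartic
\[ R(\xi)=h(\xi^2,\xi^2). \]
Replacing $F$ by $\lambda F$ replaces $R$ on $M$ by $\lambda R$ plus a multiple of $\sigma$. Expand $R$ as in \eqref{eq:harmonic}. By \eqref{eq:V}, $R_0=R_1=0$, and for null $\xi'$,
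\begin{equation}\label{eq:Rm}
R_m(\xi')=2(m-1)\,\xi'\cdot V_m(\xi'),\qquad m=2,3.
\end{equation}
Thus $R_2$ and $R_3$ are the totally symmetric trace-free parts of the primary invariants. Also $R_2=0$ if and only if $V_2$ is a scalar.

\section{Monge-Amp\`ere Equations}\label{sec:MA}

\subsection{The Monge-Amp\`ere Test}

\begin{theorem}\label{thm:test}
For a parabolic equation $M$ the following are equivalent:
\begin{enumerate}
\item $M$ is Monge-Amp\`ere.
\item $R\equiv0\pmod\sigma$ on $M$; that is, $R_2=R_3=R_4=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Minors are affine along lines $P+t\xi^2$, so $R=0$ for a Monge-Amp\`ere polynomial.

Assume (2). In coordinates adapted at a point, take $F=p_{11}-f$ with $f$ independent of $p_{11}$. Then $\sigma$ and $R$ are independent of $p_{11}$, so $R=w\sigma$ on an open set of $J^2$, for a smooth family of quadratic forms $w$. As polynomials in $\xi_1$, the symbol $\sigma$ is monic of degree $2$ and $R$ has degree at most $2$. So $w$ involves neither $\xi_1$ nor $p_{11}$.

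Put $X=\partial_{\xi^2}$, $Y=\partial_{\xi\eta}$, $w_X=w[\xi^2]$ and $w_Y=w[\xi\eta]$. The equation $R=w\sigma$ and its derivative with respect to $\xi$ in the direction $\eta$ are
\[ X^2F=w_X\,XF,\qquad 2XYF=w_Y\,XF+w_X\,YF. \]
Substituting these into $Y(X^2F)=X(XYF)$ gives
\begin{equation}\label{eq:compat}
\bigl(2Yw_X-Xw_Y-\tfrac12w_Xw_Y\bigr)\sigma(\xi)=\Sigma(\xi)\,\sigma(\xi,\eta),\qquad \Sigma=Xw_X-\tfrac12w_X^2 .
\end{equation}
Since $\sigma$ is irreducible over $\R$, it divides $\Sigma$. But $\Sigma$ has degree at most $1$ in $\xi_1$, so $\Sigma=0$.

Differentiating $\Sigma=0$ in the direction $\eta$ gives $Yw_X+Xw_Y=w_Xw_Y$. Together with \eqref{eq:compat}, this yields $Yw_X=Xw_Y$. Viewing $w$ as a $1$-form on the fibers of $J^2\to J^1$, we have shown $dw(\xi^2,\xi\eta)=0$. One more derivative in the direction $\eta$ gives $dw(\xi^2,\eta^2)=0$, so $w$ is closed.

Write $w=-2\,d\log\lambda$ along the fibers, with $\lambda>0$ smooth. Then $X^2\lambda=-\frac12\Sigma\lambda=0$, and $G=\lambda F$ satisfies $X^2G=0$ for every $\xi$.

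The symmetric matrices have a basis of squares, so $G$ is a polynomial in $P$. Each homogeneous part $G^{(k)}$ satisfies the same equations. Therefore $G^{(k)}(t_1\eta_1^2+\dots+t_{k-1}\eta_{k-1}^2)$ is affine in each $t_j$ and homogeneous of degree $k$, for any covectors $\eta_j$, and so it is zero. Thus $G^{(k)}$ vanishes on complex symmetric matrices of rank less than $k$. The ideal of that variety is generated by the $k\times k$ minors \cite{Kutz}, so $G^{(k)}$ is a linear combination of them.
\end{proof}

\subsection{Quasi-Parabolic Equations}

\begin{definition}
A parabolic Monge-Amp\`ere equation is \emph{quasi-parabolic at $z\in M_y$} if, in some symplectic chart centered at $z$, the polynomial defining $M_y$ involves none of the $p_{0a}$. It is \emph{quasi-parabolic} if this holds at every point.
\end{definition}

This is the normal form (4.3) of \cite{McI}. The chart found below can be chosen to vary smoothly along a local section of $M\to J^1$, because the vector $Se_0$ in \eqref{eq:law} is determined linearly by $V$.

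\begin{theorem}\label{thm:values}
Let $M$ be a parabolic Monge-Amp\`ere equation and let $z\in M_y$.
\begin{enumerate}
\item The invariant $v$ at $z$ is isotropic.
\item $M$ is quasi-parabolic at $z$ if and only if $v$ is trivial at $z$. It is then quasi-parabolic on the whole connected component of $M_y$ containing $z$.
\end{enumerate}
Conversely, up to adding a trivial map, every isotropic map is the invariant $v$ at a point of a parabolic Monge-Amp\`ere equation with constant coefficients.
\end{theorem}

\begin{proof}
Let $G$ be a Monge-Amp\`ere polynomial for $M_y$, in adapted coordinates with $z$ at $P=0$. Its quartic $R$ is identically zero. By \eqref{eq:Rm}, $V_2$ is a scalar and $\xi'\cdot v(\xi')=0$ for null $\xi'$.

(1) The polynomial $\det\sigma$ vanishes on the real hypersurface $G=0$ near its smooth point $0$, and hence on the complex one. For null $\xi'$, the complex line $P=t\xi'^2$ lies in this hypersurface. The derivatives of $G$ are affine along the line, so the symbol there is $\sigma+t\dot\sigma$, with $\dot\sigma^{ab}=h(\xi'^2,e_ae_b)$. By \eqref{eq:V}, $\dot\sigma^{00}=0$ and $\dot\sigma^{0i}=v_i(\xi')$. Therefore
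\[ 0=\det(\sigma+t\dot\sigma)=-t^2\,v(\xi')\cdot v(\xi')+O(t^3), \]
and $v$ is isotropic.

(2) If $G$ does not involve the $p_{0a}$, then $\kappa$ is constant along $M_y$ near $z$, so $V=0$ there.

Conversely, suppose that $v$ is trivial at $z$. Then $V$ is trivial, and by \eqref{eq:law} we may assume $V=0$. We must show that the polynomials $G_a=\partial_{e_0e_a}G$, which are combinations of minors, all vanish.

They have no constant terms. Their linear parts vanish on $T$, so they have the form $c_aP_{ii}$. The coefficients of $\xi_0^2$ and $\xi_0$ in $R$ are then $2c_0|\xi'|^2$ and $4c_i\xi_i|\xi'|^2$. Hence all $c_a=0$.

Suppose that some $G_a\neq0$, and let $r\ge2$ be the least degree of a term occurring in any of them. Let $U\subset\R^{n+1}$ be any subspace of dimension $r$. On $S^2U$, minors of size greater than $r$ vanish, and those of size $r$ are multiples of the determinant $\delta$ of $S^2U$. So $G_a=g_a\delta$ on $S^2U$ for constants $g_a$.

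Since $r\geq2$, we have $\sigma|_U\neq0$, so $M_y\cap S^2U$ is a smooth hypersurface of $S^2U$ near $0$. The irreducible polynomial $\delta$ does not vanish identically on its tangent hyperplane. So the hypersurface has points arbitrarily near $0$ where $\delta\neq0$.

Let $\sigma'$ be the spatial block of the symbol, which is positive definite. Degeneracy of the symbol means $G_0=G_i(\sigma'^{-1})_{ij}G_j$. At the points just found, this becomes
\[ g_0=\delta\cdot g_i(\sigma'^{-1})_{ij}g_j . \]
Letting the point tend to $0$ gives $g_0=0$. Positivity then gives $g_i=0$.

Thus the degree $r$ part of each $G_a$ vanishes on all sums $t_1\eta_1^2+\dots+t_r\eta_r^2$. The coefficient of $t_1\cdots t_r$ is a multiple of its polarization, so that part is zero. This contradicts the choice of $r$.

We have also shown that the set of points of $M_y$ where $V$ is trivial is open. It is closed by continuity, which proves the last claim in (2).

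For the converse, let $v$ be isotropic. After subtracting a trivial map, we have $\xi'\cdot v=0$ and $|v|^2=|\xi'|^2w(\xi')$, with $w$ a non-negative quadratic form. Define $q\colon\R^{n+1}\to\R^{n+2}$ by
\begin{equation}\label{eq:q}
q_0=\xi_0^2+w(\xi'),\qquad q_i=\xi_0\xi_i-v_i(\xi'),\qquad q_\infty=|\xi'|^2 .
\end{equation}
Give $\R^{n+2}$ the Lorentzian product $\langle c,\tilde c\rangle=c_0\tilde c_\infty+c_\infty\tilde c_0-2c_i\tilde c_i$. Then $q$ takes values in the future light cone
\[ \Lambda=\{c:\langle c,c\rangle=0,\ c_0\geq0,\ c_\infty\geq0\}. \]
Consider the equation
\begin{equation}\label{eq:model}
G(P)=q_0[P]\,q_\infty[P]-q_i[P]\,q_i[P]=0 .
\end{equation}
The quadratic form $G$ vanishes on squares, so it is a combination of $2\times2$ minors. Its symbol at $P$ is
\[ \sigma_c(\eta)=\langle c,q(\eta)\rangle,\qquad c=q[P]. \]
For $c=q(e_0)=(1,0,0)$ this is $|\eta'|^2$.

The map $q\colon\R^{n+1}\to\Lambda$ is a local diffeomorphism at $e_0$. So every $c\in\Lambda$ near $(1,0,0)$ equals $q(\xi)$ for some $\xi\neq0$. Then $\sigma_c\geq0$ and $\sigma_c(\xi)=0$. Hence \eqref{eq:model} is parabolic near each point where $q[P]=(1,0,0)$, for instance $P=e_0^2$. At such points $h(A,B)=\langle q[A],q[B]\rangle$, which gives $h(\xi'^2,e_0e_i)=v_i(\xi')$.
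\end{proof}

Example \ref{ex:five} is \eqref{eq:model} for $v=-\xi_1J\xi'$, where $J$ is the complex structure of $\C^2$. Its component $v_3=\xi_1\xi_4$ shows that $v$ is not trivial.

\subsection{The Hurwitz-Radon Dimensions}

\begin{theorem}\label{thm:dimensions}
For $n\ge2$ the following are equivalent:
\begin{enumerate}
\item Some parabolic Monge-Amp\`ere equation in $n+1$ variables is not quasi-parabolic.
\item There is a non-trivial isotropic quadratic map $\R^n\to\R^n$.
\item $n=s+k$ for some $s\geq1$ and $2\le k\le\rho(s)$.
\end{enumerate}
\end{theorem}

We will use the Hurwitz-Radon theorem in the following form \cite{Shapiro}. For $s\geq 1$, a bilinear map $\beta\colon\R^k\times\R^s\to\R^s$ with $|\beta(\xi,\eta)|=|\xi||\eta|$ exists if and only if $k\le\rho(s)$. In that case $\R^s$ carries $k-1$ anticommuting orthogonal complex structures.

We first record some facts about the map $q$ of \eqref{eq:q}. It vanishes only at $0$, so it induces a smooth map
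\[ f\colon\RP^n\to\Sph=(\Lambda\setminus0)/\R_{>0}, \]
where $\Sph$ is an $n$-sphere. For $c\in\Lambda\setminus0$, let $W_c$ be the kernel of $\sigma_c$. Identify $T_{[c]}\Sph$ with $c^\perp/c$, with the Euclidean norm $|\cdot|^2=-2\langle\cdot,\cdot\rangle$. The next lemma is a version of the construction of Lam and Yiu.

\begin{lemma}\label{lem:hidden}
The fiber $f^{-1}[c]$ is the projective space of $W_c$. If $W_c\neq0$, there are Euclidean norms on $W_c$ and $\R^{n+1}/W_c$, and a bilinear map
\[ \beta\colon W_c\times(\R^{n+1}/W_c)\to T_{[c]}\Sph,\qquad|\beta(\xi,\eta)|=|\xi||\eta|, \]
such that $\frac{d}{dt}\big|_{t=0}f[\xi+t\eta]=2\beta(\xi,\eta)$ whenever $|\xi|=1$.
\end{lemma}

\begin{proof}
Two non-zero vectors of $\Lambda$ have non-negative product, which is zero only when they are proportional. So $\sigma_c\geq0$, and the first claim follows.

On $W_c$ we have $q(\xi)=|\xi|^2c$ for a Euclidean norm. Give $\R^{n+1}/W_c$ the norm $|\eta|^2=\sigma_c(\eta)$. For $\xi\in W_c$, the polarization $q(\xi,\eta)$ lies in $c^\perp$; let $\beta(\xi,\eta)$ be its class in $c^\perp/c$. Now
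\[ q(\xi+t\eta)=|\xi|^2c+2t\,q(\xi,\eta)+t^2q(\eta), \]
which gives the formula for the derivative. The coefficient of $t^2$ in $\langle q(\xi+t\eta),q(\xi+t\eta)\rangle=0$ gives $|\beta(\xi,\eta)|^2=|\xi|^2\sigma_c(\eta)$. In particular $\beta$ descends to the quotient.
\end{proof}

\begin{lemma}\label{lem:rankone}
If $\sigma_c$ has rank one for some $c\in\Lambda$, then $v$ is trivial.
\end{lemma}

\begin{proof}
Let $\sigma_c=\ell^2$. After a Lorentz transformation, the components of $q$ become $\tilde q_0,\tilde q_i$ and $\tilde q_\infty=\ell^2$, with $\ell^2\tilde q_0=\tilde q_i\tilde q_i$. Hence $\tilde q_i=\ell\ell_i$ and $\tilde q_0=\ell_i\ell_i$ for linear forms $\ell_i$. Since $q$ vanishes only at $0$, the forms $\ell,\ell_1,\ldots,\ell_n$ are a basis. So each $\ell\xi_i$ is a linear combination of the components of $q$.

If $\ell(e_0)=0$, then $[c]=f[e_0]$ and $\sigma_c$ has rank $n\geq 2$, which is false. So up to scale $\ell=\xi_0-b\cdot\xi'$. Comparing the terms that contain $\xi_0$ gives $\ell\xi_i=q_i+c_iq_\infty$ for constants $c_i$. That is, $v_i=(b\cdot\xi')\xi_i+c_i|\xi'|^2$.
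\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimensions}]
Conditions (1) and (2) are equivalent by Theorem \ref{thm:values}.

Assume (3). Choose anticommuting orthogonal complex structures $J_1,\ldots,J_{k-1}$ on $\R^s$. For $\xi'=(\alpha,t,\eta)\in\R^{k-1}\times\R\times\R^s$, set
\[ v=\Bigl(-t\alpha,\ |\alpha|^2,\ \sum_{l=1}^{k-1}\alpha_lJ_l\eta\Bigr). \]
Then $\xi'\cdot v=0$ and $|v|^2=|\alpha|^2|\xi'|^2$. The coefficient of $\alpha_1$ in the last component is $J_1\eta$, whereas for a trivial map it would be a multiple of $\eta$. This proves (2).

Now assume (2), and form $q$ and $f$ from a non-trivial isotropic $v$. Let
\[ Y=\{[c]:\dim W_c\geq2\},\qquad Z=f^{-1}(Y). \]
By Lemma \ref{lem:hidden}, $Z$ is the critical set of $f$. It is algebraic and misses $[e_0]$, so $\dim Z\le n-1$.

Partition the closed semialgebraic set $Y$ into finitely many smooth semialgebraic submanifolds $Y_j$, on each of which $\dim W_c$ is a constant $k_j\geq2$ (see \cite{BCR}). The spaces $W_c$ form a smooth vector bundle over $Y_j$. So $f^{-1}(Y_j)\to Y_j$ is a smooth projective bundle, and
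\[ \dim Y_j+k_j-1\le n-1 . \]
In particular $\dim Y\le n-2$, so $\Sph\setminus Y$ is connected. The map $f\colon\RP^n\setminus Z\to\Sph\setminus Y$ is an injective, proper local diffeomorphism, and therefore a diffeomorphism. Projective lines are not contractible in $\RP^n$, so:
\begin{itemize}
\item[$(*)$] no projective line is mapped by $f$ to a contractible loop in $\Sph\setminus Y$.
\end{itemize}

Suppose $\dim Z\le n-2$. Then a generic line misses $Z$. Also $Y$ has codimension at least $3$, so $\Sph\setminus Y$ is simply connected. This contradicts $(*)$. Hence some stratum $Y_j$, of dimension $s$ and with $k=k_j$, satisfies
\[ s+k=n . \]
If $s=0$, then $\sigma_c$ has rank one for $[c]\in Y_j$, which Lemma \ref{lem:rankone} excludes. So $s\geq1$.

Fix $[c]\in Y_j$. If $k=2$, then $Y_j$ has the largest possible dimension $n-2$, and we choose $[c]$ outside the closures of the other strata. Let $E=T_{[c]}Y_j$.

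For $0\neq\xi\in W_c$, the map $\beta(\xi,\cdot)$ is injective on a space of dimension $s+1$. Its image contains $E$, because $f^{-1}(Y_j)\to Y_j$ is a submersion. So the induced maps
\[ \bar\beta_\xi\colon\R^{n+1}/W_c\to T_{[c]}\Sph/E \]
all have rank one. In a linear space of maps of rank at most one, the non-zero members have a common kernel or a common image.

If they have a common kernel $K$, then $\dim K=s$, and $\beta$ restricts to a normed map $W_c\times K\to E$. So $k\le\rho(s)$, which is (3).

If they have a common image, then $\beta$ takes values in a space $E^+\supset E$ of dimension $s+1$, so $k\le\rho(s+1)$. When $k\geq3$, the decomposition $n=(s+1)+(k-1)$ gives (3).

It remains to exclude a common image when $k=2$. Choose $e\in E^+\setminus E$. Let $\nu(\xi)$ be the image of $e$ under the adjoint of $\beta(\xi,\cdot)$, and lift $\nu$ to a linear map $W_c\to\R^{n+1}$. For $|\xi|=1$, the map $\beta(\xi,\cdot)$ is an isometry onto $E^+$, so $\beta(\xi,\nu(\xi))=e$. In a chart centered at $[c]$ we therefore have
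\[ f[\xi+\varepsilon\nu(\xi)]=2\varepsilon e+O(\varepsilon^2), \]
uniformly over the unit circle of $W_c$.

Near $[c]$, the set $Y$ is a manifold with tangent space $E$. So the distance from $2\varepsilon e$ to $Y$ is at least a positive multiple of $\varepsilon$. For small $\varepsilon>0$, the points $[\xi+\varepsilon\nu(\xi)]$ form a projective line, and its image lies in a ball disjoint from $Y$. This contradicts $(*)$.
\end{proof}

\begin{remark}
Taking $k=2,3,5,9$ shows that \eqref{eq:HR} holds for all $n\geq2$, except possibly $2,3,5,9$ and the $n\equiv1\pmod{16}$.

Let $2^e$ be the largest power of $2$ dividing $s$, so that $\rho(s)\le2^e$. In \eqref{eq:HR} we have $0<k-1<2^e$, so $2^e$ cannot divide $n-1$. Hence \eqref{eq:HR} fails for every $n=2^t+1$. For $n\equiv1\pmod{16}$ it forces $16\mid s$ and $k\geq17$, and therefore $256\mid s$. The first such dimension is $273$.
\end{remark}

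\begin{remark}
In the October 2018 version of \cite{McI}, Proposition 4.6 asserts that the primary invariants vanish whenever there is a Monge-Amp\`ere form, with the index $0$ allowed in its higher terms. Example \ref{ex:five} shows that this implication fails. The argument there differentiates a congruence modulo $\Lambda^2\mathcal I$, and this ideal is not closed under $d$. Theorem 4.3 of that paper allows only spatial indices and is not affected.
\end{remark}

\begin{remark}\label{rmk:circles}
Consider an analytic germ $\xi\mapsto\xi+v(\xi)+\cdots$ of $\R^n$ that sends lines through $0$ to circles. Timorin \cite{TimS} shows that the quadratic terms that occur are exactly the isotropic maps. The circles are the images of these lines under a M\"obius transformation exactly when $v$ is trivial. This is always so for $n=2$ (Khovanskii \cite{Kh}) and $n=3$ (Izadi \cite{Izadi}), but not for $n=4$ \cite{TimQ}. Theorem \ref{thm:dimensions} decides the question for every $n$.
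\end{remark}

\section{The Goursat Invariant and Conservation Laws}\label{sec:laws}

\subsection{Definition of the Goursat Invariant}
Let $D_a$ be the total derivatives. Let $M^k\subset J^k$ be the prolongation of $M=M^2$ to order $k$, and let $M^\infty$ be the infinite prolongation. For $k\geq3$, the map $M^k\to M^{k-1}$ is an affine bundle. The complexified tangent space of a fiber is spanned by the powers $\zeta^k$ of null vectors. We write $\partial_{\zeta^k}$ for the corresponding derivatives.

With $\sigma^{ab}=\sigma(e_a,e_b)$, the linearization of $F$ and its formal adjoint are
\[ L=\sigma^{ab}D_aD_b+F_{p_a}D_a+F_u,\qquad L^*=L-2\tau^aD_a+(\text{order }0), \]
where $\tau^a=F_{p_a}-D_b\sigma^{ab}$. The linear form $\tau(\xi)=\tau^a\xi_a$ is the subprincipal symbol of $L$.

\begin{definition}
The \emph{Goursat invariant} is the function $\gamma=\tau(\kappa)$ on $M^3$. The equation is \emph{non-Goursat} if $\gamma\neq0$ on a dense subset of $M^3$.
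\end{definition}

Rescaling $F$ or $\kappa$ only rescales $\gamma$. It plays the role of the classical Goursat invariant, which is defined in \cite[Section 5]{McI} when the primary invariants vanish. For an evolutionary equation, $\gamma=\pm1$.

In adapted coordinates, \eqref{eq:V} and \eqref{eq:Rm} give, for null $\zeta$,
\begin{equation}\label{eq:dgamma}
\partial_{\zeta^3}\gamma=-\zeta'\cdot V(\zeta^2)=-\tfrac12\zeta_0R_2(\zeta')-\tfrac14R_3(\zeta').
\end{equation}
So the equation is non-Goursat if $(R_2,R_3)\neq0$ on a dense set.

\subsection{The Order of a Conservation Law}
A conservation law is a current $\Phi^a$ with $D_a\Phi^a=0$ on $M^\infty$. Up to a trivial current it satisfies $D_a\Phi^a=QF$, and $Q$ is its \emph{characteristic}. A parabolic equation can be solved for $p_{11}$, so it is normal. Hence the law is trivial exactly when $Q=0$ on $M^\infty$, and $L^*Q=0$ on $M^\infty$ in all cases \cite[Sections 4.3 and 5.3]{Olver}. Theorem \ref{thm:intro} is therefore a consequence of the following.

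\begin{theorem}\label{thm:laws}
Let $M$ be a non-Goursat parabolic equation, and let $Q$ be a function on some $M^k$ with $L^*Q=0$ on $M^\infty$. Then:
\begin{enumerate}
\item $Q$ is a function on $M$.
\item $M$ is Monge-Amp\`ere on the open set where $Q\neq0$.
\item If $F$ is a Monge-Amp\`ere polynomial, then $Q$ is locally a function of $(x^a,u,p_a)$.
\end{enumerate}
\end{theorem}

The proof starts from a transport equation for the symbol of $Q$. Extend $Q$ to $J^k$, with $k\geq2$, and put $g(\xi)=\partial_{\xi^k}Q$. This polynomial is well defined modulo $\sigma$, and $g\equiv0$ exactly when $Q$ is locally constant on the fibers over $J^{k-1}$. Write
\[ \{\sigma,g\}=\frac{\partial\sigma}{\partial\xi_a}D_ag-\frac{\partial g}{\partial\xi_a}D_a\sigma . \]

\begin{lemma}\label{lem:transport}
Suppose $L^*Q=0$. If $k=2$, then $QR\equiv0\pmod\sigma$. If $k\geq3$, or if $k=2$ and $F$ is a Monge-Amp\`ere polynomial, then
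\begin{equation}\label{eq:transport}
\{\sigma,g\}-2\tau g+\epsilon QR\equiv0\pmod\sigma ,
\end{equation}
where $\epsilon=1$ for $k=3$ and $\epsilon=0$ otherwise.
\end{lemma}

\begin{proof}
Locally $L^*Q=\Delta(F)$ for a total differential operator $\Delta$. Linearize this identity and restrict to $M^\infty$. The result is
\[ L^*K+H=\Delta L . \]
Here $K$ is the linearization of $Q$, of order $k$ and with symbol $g$. The operator $H$ comes from varying the coefficients of $L^*$. It is the operator of the symmetric bilinear form $\int Q\,F''(\phi,\psi)$, where $F''$ is the Hessian of $F$ in $(u,p,P)$. So $H$ is formally self-adjoint, of order at most $4$, with fourth-order symbol $QR$. Rewrite the identity as
\[ (\Delta-K)L=[L,K]+(L^*-L)K+H . \]
The principal symbol of the left side is divisible by $\sigma$. The first two terms on the right have order at most $k+1$, and their symbols in that order add up to $\{\sigma,g\}-2\tau g$.

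For $k=2$, the terms of order $4$ give $QR\equiv0$. For $k\geq3$, the terms of order $k+1$ give \eqref{eq:transport}. If $F$ is a Monge-Amp\`ere polynomial, then $R=0$, so $H$ has order at most $3$. Being self-adjoint, it has order at most $2$. The terms of order $3$ then give \eqref{eq:transport} for $k=2$.
\end{proof}

Next we extract the leading part of \eqref{eq:transport} along the kernel of the symbol. Choose linear forms $\eta_a(\xi)$, with coefficients smooth on $M$, so that $\sigma=\eta_i\eta_i$ and $\eta_0(\kappa)=1$. Expand $g$ and $R$ as in \eqref{eq:harmonic}, in the variables $\eta$. Define
\[ \Omega_{ij}=\{\eta_i,\eta_j\}(\kappa),\qquad \Omega\cdot\phi=\Omega_{ij}\,\eta_i\,\frac{\partial\phi}{\partial\eta_j}. \]
The matrix $\Omega$ is real and skew. So it acts on harmonic polynomials as an infinitesimal rotation, and in particular skew-adjointly.

At a point where the coordinates are adapted and $\eta=\xi$, differentiating $\eta_i(\kappa)=0$ gives $\Omega_{ij}=D_j\kappa_i-D_i\kappa_j$. By \eqref{eq:V}, for null $\zeta$,
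\begin{equation}\label{eq:dOmega}
\partial_{\zeta^3}\Omega=\zeta'\wedge V(\zeta^2),\qquad\text{where }(\zeta'\wedge V)_{ij}=\zeta_iV_j-\zeta_jV_i .
\end{equation}

\begin{lemma}\label{lem:leading}
Suppose that \eqref{eq:transport} holds, and let $m$ be the least index for which $g_m$ is not identically zero. Then
\begin{equation}\label{eq:leading}
\Omega\cdot g_m-\gamma g_m+\tfrac12\epsilon QR_m=0 .
\end{equation}
\end{lemma}

\begin{proof}
Multiples of $\sigma$ in $g$ contribute only multiples of $\sigma$ to \eqref{eq:transport}. So we may replace $g$ by its harmonic expansion.

The bracket is a derivation in each argument, so $\{\sigma,g\}=2\eta_i\{\eta_i,g\}$. Each $\{\eta_i,\eta_b\}$ is linear in $\eta$, and $\{\eta_i,\eta_j\}\equiv\Omega_{ij}\eta_0$ modulo $\eta_1,\ldots,\eta_n$. Hence the operator $\{\sigma,\cdot\}$ is $2\eta_0\,\Omega\cdot$ plus terms that raise the degree in $\eta'$. Likewise $\tau=\gamma\eta_0$ plus terms of degree one in $\eta'$. The part of \eqref{eq:transport} of degree $m$ in $\eta'$ is therefore \eqref{eq:leading}.
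\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laws}]
Suppose that \eqref{eq:transport} holds and that $g\not\equiv0\pmod\sigma$. We will derive a contradiction.

Take $m$ as in Lemma \ref{lem:leading}. Since $M$ is non-Goursat, there is a point of $M^\infty$ where $g_m\neq0$ and $\gamma\neq0$. Use adapted coordinates there, with $\eta=\xi$. Pairing \eqref{eq:leading} with $g_m$ gives
\[ \gamma\|g_m\|^2=\tfrac12\epsilon Q\,(R_m,g_m). \]
This is impossible unless $\epsilon=1$ and $R_m\neq0$. So we are left with the case
\[ k=3,\qquad m\in\{2,3\},\qquad \phi:=\frac{R_m}{2(m-1)}\neq0 . \]

In this case, the only term of \eqref{eq:transport} that contains fourth derivatives is $2\sigma^{ab}\xi_aD_bg$. Applying $\partial_{\zeta^4}$ gives
\[ (\xi'\cdot\zeta')\,\partial_{\zeta^3}g(\xi)=0 \]
for all null $\xi$ and $\zeta$. Separating the powers of $\xi_0$, we see that $\partial_{\zeta^3}g_m$ vanishes on the part of the null cone where $\xi'\cdot\zeta'\neq0$. So does $\Omega\cdot\partial_{\zeta^3}g_m$, because rotations are tangent to the cone.

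Now apply $\partial_{\zeta^3}$ to \eqref{eq:leading} and evaluate at such a $\xi'$. We use \eqref{eq:dgamma}, \eqref{eq:dOmega} and $\partial_{\zeta^3}Q=g(\zeta)$. Taking the coefficient of $\zeta_0^{3-m}$, and recalling from \eqref{eq:Rm} that $\zeta'\cdot V_m(\zeta')=\phi(\zeta')$, we obtain
\begin{equation}\label{eq:key}
\bigl((\zeta'\wedge V_m(\zeta'))\cdot g_m\bigr)(\xi')+\phi(\zeta')g_m(\xi')+(m-1)g_m(\zeta')\phi(\xi')=0
\end{equation}
for all null $\xi',\zeta'\in\C^n$ with $\xi'\cdot\zeta'\neq0$.

Suppose $n\geq3$. The null cone is irreducible, so \eqref{eq:key} holds for all null $\xi'$ and $\zeta'$. For fixed $\zeta'$ it is thus an identity between harmonic polynomials in $\xi'$. Pair it with $g_m$, extending the inner product bilinearly. The first term drops out by skewness, leaving
\[ \|g_m\|^2\phi(\zeta')+(m-1)(\phi,g_m)\,g_m(\zeta')=0 . \]
This in turn is an identity between harmonic polynomials in $\zeta'$. Pairing it with $\phi$ gives
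\[ \|g_m\|^2\|\phi\|^2+(m-1)(\phi,g_m)^2=0 , \]
which is impossible.

Suppose $n=2$. Take a null $\zeta'\neq0$ and put $\xi'=\overline{\zeta'}$. Expanding $V_m(\zeta')$ in the basis $\zeta',\xi'$ gives
\[ (\zeta'\cdot\xi')V_m(\zeta')-(V_m(\zeta')\cdot\xi')\zeta'=\phi(\zeta')\,\xi' . \]
By Euler's identity, the first term of \eqref{eq:key} is then $m\phi(\zeta')g_m(\xi')$. So
\[ (m+1)\,\phi(\zeta')\,\overline{g_m(\zeta')}=-(m-1)\,g_m(\zeta')\,\overline{\phi(\zeta')} . \]
Comparing absolute values gives $\phi(\zeta')g_m(\zeta')=0$. But a non-zero real homogeneous harmonic polynomial in two variables vanishes at no non-zero null vector. This is again a contradiction.

Thus \eqref{eq:transport} forces $g\equiv0$. By Lemma \ref{lem:transport}, we can lower $k$ one step at a time until $k=2$, which proves (1). The same lemma gives $R\equiv0$ where $Q\neq0$, and (2) follows from Theorem \ref{thm:test}. If $F$ is a Monge-Amp\`ere polynomial, then \eqref{eq:transport} also holds for $k=2$, which proves (3).
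\end{proof}

By \eqref{eq:dgamma} and Theorem \ref{thm:laws}, a parabolic equation with $(R_2,R_3)\neq0$ on a dense set has no non-trivial conservation laws.

\begin{proof}[Proof of Corollary \ref{cor:intro}]
An equation as in the corollary is Monge-Amp\`ere by Theorem \ref{thm:laws}. So \eqref{eq:HR} holds by Theorem \ref{thm:dimensions}.

Conversely, assume \eqref{eq:HR}, and form $q$ and $G$ from a non-trivial isotropic $v$, as in \eqref{eq:q} and \eqref{eq:model}. Some component $v_j$ is not a multiple of $|\xi'|^2$. Put
\[ F=G(P)+p_j\,q_0[P]=\tfrac12\langle c,c\rangle,\qquad c=q[P]+(0,0,p_j). \]
The symbol is $\sigma_c$. So, as before, the equation is parabolic near each point with $p=0$ and $q[P]=(1,0,0)$, and its invariant at such a point is $v$. In particular it is not quasi-parabolic there.

The polynomial $G$ has constant coefficients and $R=0$, so its symbol satisfies $D_b\sigma^{ab}=0$. At the points in question, therefore,
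\[ \gamma=-p_{0j}=-v_j[P'], \]
where $P'$ is the spatial block of $P$. Every trace-free $P'$ occurs at such a point. So we can choose one where $\gamma\neq0$, and restrict the equation to a neighborhood on which $\gamma$ does not vanish.

Finally, $F$ is a total divergence. This holds for $2\times2$ minors of the Hessian, and
\[ 2u_ju_{ab}=D_a(u_ju_b)+D_b(u_ju_a)-D_j(u_au_b). \]
So $Q=1$ is the characteristic of a conservation law.
\end{proof}

\begin{example}\label{ex:sharp}
Consider, in the variables $x^0,\ldots,x^n$, the parabolic equation
\[ F=u_{11}+\dots+u_{n-1,n-1}+e^{u_{nn}}=0 . \]
Here $\gamma=0$. The quartic $R=e^{u_{nn}}\xi_n^4$ is not divisible by $\sigma$, so the equation is nowhere Monge-Amp\`ere.

With no sum over $n$, we have $u_{1nn}e^{u_{nn}}=D_1e^{u_{nn}}$. For each fixed $i<n$, two integrations by parts turn $u_{1nn}u_{ii}$ into $\frac12D_1(u_{in}^2)$. So $Q=u_{1nn}$ is the characteristic of a conservation law. It has order three on the equation, since $\xi_1\xi_n^2$ is not divisible by $\sigma$. Thus both (1) and (2) of Theorem \ref{thm:laws} fail without the non-Goursat hypothesis.
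\end{example}

\section{Further Directions}
Theorems \ref{thm:values} and \ref{thm:dimensions} determine the values of $v$ and the dimensions in which it can be non-trivial. They do not classify the resulting equations up to contact equivalence. The first case is $n=4$. Equations in five variables with a symbol of rank four also arise in dispersionless integrability \cite{KM}, and it would be interesting to compare the two classes.

When $\gamma$ vanishes identically, Theorem \ref{thm:laws} says nothing, and Example \ref{ex:sharp} shows that other behavior occurs. The conservation laws of these equations remain to be described. One may also ask for the analogue of \eqref{eq:HR} for semi-definite symbols with a larger kernel.

\end{document}
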